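\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact large-$N$ statistics of the fragments of a quenched matter-wave
soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sudden change of the coupling constant by a factor $\eta^2$ turns an $N$-atom
bright soliton into a superposition of multi-string Bethe states. For every
$\eta>0$, we prove that the masses and velocities of the macroscopic strings
become jointly Gaussian at large $N$, with explicit covariances. The proof starts
from the exact many-body wave function and makes no Bogoliubov or
truncated-Wigner approximation. We also obtain a quantum Satsuma-Yajima formula,
exact for all $N$, and the order-one corrections to the mean masses. After the
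fourfold quench, the mean number of atoms outside the two main fragments tends to
$11/35$. As a consequence, the $\sqrt N$ scaling of the dissociation velocity
also holds within the double-string channels, where it had been extrapolated from
$N\le23$.
\end{abstract}

\maketitle

A condensate of thousands of weakly interacting atoms is described so well by
mean-field (MF) theory that its quantum fluctuations are easiest to detect in
processes which that theory forbids. The breakup of a one-dimensional (1D)
breather is such a process. If the attraction in a fundamental soliton is suddenly
multiplied by $\eta^2$, the nonlinear Schr\"odinger equation predicts a set of
superimposed solitons at rest, accompanied by radiation unless $\eta$ is an
integer \cite{zs,sy}. For $\eta=2$ there are two solitons, with masses in the
ratio $3:1$, and they never separate. Matter-wave breathers have been produced in
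this way \cite{dicarli,luo}, using quench ratios that were not exact squares
\cite{review}.

Yurovsky, Malomed, Hulet, and Olshanii \cite{ymho} showed that in the many-body
theory the two solitons acquire a relative velocity. They evaluated Bethe-ansatz
(BA) overlaps with double-string states for $\eta=2$ and $N\le23$ atoms, and
inferred a $\sqrt N$ scaling of this velocity from fits and a crossover estimate.
Their overlap sums grow exponentially with $N$.

Large $N$ has since been treated by approximate or numerical methods. These
include truncated-Wigner \cite{opanchuk} and path-integral \cite{datta}
simulations, and the linearization of the quantum field developed for optical
solitons \cite{haus,yeang}. Using linearization with the correlated Bogoliubov
noise of the initial soliton, Marchukov \textit{et al.} \cite{marchukov} computed
the variances for $\eta=2$ numerically. The most complete result known to us is
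Ref.~\cite{canonical}, which obtains the linearized fluctuations analytically for
$\eta=2$ and $3$. These works do not prove that the linearized variables describe
the strings of the $N$-body problem.

In this Letter we derive the large-$N$ distribution of the strings from that
problem. The result covers all $\eta$, including noninteger values for which a
finite fraction of the atoms is radiated. For the mean masses it goes one order
beyond the Gaussian fluctuations. Central limit theorems are known for one-body
observables of MF Bose gases \cite{bks,rs}. The closest precedent for our strategy
is Moll's theorem on the conserved charges of the quantum Benjamin-Ono equation in
coherent states \cite{moll}. Here the initial state is correlated, and individual
strings have to be resolved.

The system is a gas of $N$ bosons of mass $m$ on a line, with the Lieb-Liniger
Hamiltonian \cite{ll}
\begin{equation}
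\hat H=-\frac{\hbar^2}{2m}\sum_j\frac{\partial^2}{\partial x_j^2}
+g\sum_{j<j'}\delta(x_j-x_{j'}),\quad g<0.
\label{H}
\end{equation}
We work in the center-of-mass frame. Before the quench the coupling is
$g_0=g/\eta^2$, and the gas is in its ground state \cite{mcguire},
\begin{equation}
\varphi\propto\exp\Big(-\frac{m|g_0|}{2\hbar^2}\sum_{j<j'}|x_j-x_{j'}|\Big).
\label{phi}
\end{equation}
The eigenstates of $\hat H$ consist of strings, i.e., bound clusters, with atom
numbers $N_1\ge N_2\ge\dots$ and velocities $v_1,v_2,\dots$; we put $N_\alpha=0$
for absent strings. These states are complete \cite{ho,ps}. The squared overlaps
with $\varphi$ therefore define a time-independent probability distribution of
$\{N_\alpha,v_\alpha\}$, whose averages we denote by $\langle\cdot\rangle$. All
channels are included, whatever their number of strings.

Instead of computing the overlaps, we collect the strings into one random
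function,
\begin{equation}
a_N(\zeta)=\prod_\alpha\frac{\zeta-\zeta_\alpha}{\zeta+\zeta_\alpha^*},\qquad
\zeta_\alpha=\frac{\eta^2}{2N}\Big(N_\alpha+i\frac{v_\alpha}{v_0}\Big),
\label{aN}
\end{equation}
where $v_0=|g|/(2\hbar)$. In the half-plane $\re\zeta>0$ it is analytic,
$|a_N|\le1$, and each string is one of its zeros. It is the eigenvalue of the
quantized Zakharov-Shabat scattering coefficient \cite{sklyanin,thacker,gutkin}.
In the state (\ref{phi}) the gaps between neighboring atoms are independent random
variables, and that operator acts as a product of independent $2\times2$ random
matrices. This leads to three results, which are proved in the Supplemental
material.

\textit{Result 1.} For all $N\ge1$, $\eta>0$, and $\re\zeta>0$,
\begin{equation}
\langle a_N(\zeta)\rangle=\prod_{j=0}^{N-1}\Big[1-\frac{\eta^2}{(z+j)^2}\Big],
\label{exact}
\end{equation}
where $z$ is the root, with $\re z>0$, of
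\begin{equation}
z(z+N-1)=N\zeta+\tfrac12(N-1+\eta^2).
\label{z}
\end{equation}

As $N\to\infty$, Eq.~(\ref{exact}) becomes the classical formula of Satsuma and
Yajima \cite{sy},
\begin{equation}
a(\zeta)=\frac{\Gamma(\gamma)^2}{\Gamma(\gamma-\eta)\Gamma(\gamma+\eta)},\qquad
\gamma=\zeta+\tfrac12 .
\label{SY}
\end{equation}
Its zeros in the half-plane are simple and lie at $\omega_\alpha=\eta-\alpha+1/2$
for $\alpha=1,\dots,K$, where $K$ is the number of positive integers below
$\eta+1/2$. To each zero we assign a function on $0<s<1$,
\begin{align}
h_\alpha(s)={}&-\frac{2(\eta-1)\,n!\,\Gamma(2\eta-n)}{\Gamma(\eta+1)^2}\,
s^{\mu-1}(1-s)^\mu\nonumber\\
&\times P_n^{(\mu,\mu-1)}(1-2s)\,P_n^{(\mu-2,\mu+1)}(1-2s),
\label{h}
\end{align}
where $n=\alpha-1$, $\mu=\eta-n$, and $P_n$ are Jacobi polynomials. Its even and
odd parts are $h_\alpha^\pm(s)=[h_\alpha(s)\pm h_\alpha(1-s)]/2$.

\textit{Result 2.} Fix $\eta>0$ and let $N\to\infty$. Then $N_{K+1}/N\to0$ in
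probability. For $\alpha\le K$, the variables
\[
X_\alpha=\frac{N_\alpha-2N\omega_\alpha/\eta^2}{\sqrt N},\qquad
V_\alpha=\frac{v_\alpha}{v_0\sqrt N}
\]
converge jointly in distribution to a centered Gaussian vector. In the limit the
$X_\alpha$ are independent of the $V_\beta$, and
\begin{equation}
\begin{split}
\operatorname{Cov}(X_\alpha,X_\beta)&=\int_0^1h_\alpha^+h_\beta^+\,ds,\\
\operatorname{Cov}(V_\alpha,V_\beta)&=\int_0^1h_\alpha^-h_\beta^-\,ds.
\end{split}
\label{cov}
\end{equation}

Each integral is a finite sum of beta functions $B$. For the heaviest string, at
any $\eta>1/2$, the limiting variances are
\begin{equation}
\begin{split}
\operatorname{Var}X_1&=\frac{(\eta-1)^2B(2\eta-1,2\eta-1)}{\eta^4B(\eta,\eta)^2},\\
\operatorname{Var}V_1&=\frac{\operatorname{Var}X_1}{4\eta-1}.
\end{split}
\label{first}
\end{equation}
Dissociation is governed by the relative velocity $v=v_1-v_2$ of the two heaviest
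strings. For every $\eta>3/2$, the limiting variance of $v/(v_0\sqrt N)$ is
\begin{equation}
\sigma^2(\eta)=\frac{3\Lambda^2(5\eta^2-8\eta+2)\,B(2\eta-3,2\eta-3)}
{\eta^2(4\eta-5)(4\eta-3)(4\eta-1)},
\label{sigma}
\end{equation}
with $\Lambda=(\eta-1)\Gamma(2\eta-1)/\Gamma(\eta)^2$. Near the threshold for the
second soliton it diverges as $4/[9\pi^2(\eta-3/2)]$, the limit $N\to\infty$ being
taken first.

For the fourfold quench, $\sigma^2=6/35$ and $\operatorname{Var}(X_1-X_2)=3/10$.
The first value corresponds to a velocity variance $(3/70)Ng^2/\hbar^2$. Both
agree with the numerical coefficients $0.0429$ and $0.3$ found for correlated
noise in Ref.~\cite{marchukov}. Thus the variances at $\eta=2$ and $3$ are not new
as predictions of the linearized theory \cite{marchukov,canonical}. What is new
for these two ratios is the proof of the limit law from Eq.~(\ref{H}), together
with Results 1 and 3.

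The next order involves the response of $a(\zeta)$ to a change in the gap of
relative rank $s$. With $F={}_2F_1$, this response is
\begin{align}
f_\zeta(s)={}&\frac{\eta^2(\eta^2-1)}{\gamma^2(\gamma+1)}\,s(1-s)\,
F(1+\eta,1-\eta;\gamma+1;s)\nonumber\\
&\times F(2+\eta,2-\eta;\gamma+2;1-s).
\label{f}
\end{align}
Let $G(\zeta)=\int_0^1f_\zeta(s)f_\zeta(1-s)\,ds$.

\textit{Result 3.} For every $\eta>1/2$ and $\alpha\le K$,
\begin{equation}
\begin{split}
\langle N_\alpha\rangle={}&\frac{2\omega_\alpha}{\eta^2}N
+\frac{2\omega_\alpha^2+\frac12-\eta^2}{\eta^2}\\
&+\frac1{\eta^2}\operatorname*{Res}_{\zeta=\omega_\alpha}
\frac{G(\zeta)}{a(\zeta)^2}+o(1).
\end{split}
\label{shift}
\end{equation}

For $\eta=2$ this reads
\begin{equation}
\langle N_1\rangle=\frac{3N}4+\frac4{35}+o(1),\quad
\langle N_2\rangle=\frac N4-\frac37+o(1).
\label{shift2}
\end{equation}
The mean number of atoms in all other strings therefore tends to $11/35$. This
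number bounds the probability that a third string is present, and by Result 2 a
second string is present with probability tending to one. Hence
\begin{equation}
\liminf_{N\to\infty}\operatorname{Prob}(\text{exactly two strings})\ge24/35 .
\label{two}
\end{equation}

This bound connects our results with Ref.~\cite{ymho}, where only double-string
channels were kept. Conditioning on those channels increases probabilities by a
factor of at most $35/24+o(1)$. Every limit point of the conditional distribution
of $v/(v_0\sqrt N)$ is therefore a probability distribution whose density is at
most $35/24$ times the Gaussian one. In that ensemble too, the typical velocity is
of order $\sqrt N v_0$, neither larger nor smaller. We have not determined its
conditional width. It need not equal the unconditional half-width at half-maximum,
$(12\ln2/35)^{1/2}\sqrt Nv_0\approx0.49\sqrt Nv_0$, which may be compared with the
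fit $0.44\sqrt Nv_0$ of Ref.~\cite{ymho}.

For an experiment, Eqs.~(\ref{cov}) and (\ref{sigma}) give the velocity spread at
the quench ratio actually used. A breather of size $\ell$ is expected to split
after a time of order $\ell/(\sigma v_0\sqrt N)$, which is several seconds for the
lithium parameters of Refs.~\cite{ymho,marchukov}. This time remains an estimate.
Our proofs concern the conserved quantities of the ideal 1D model. They do not
address the density at finite times, the positions and phases treated in
Refs.~\cite{marchukov,canonical}, or the effects of losses and transverse motion.

In summary, the quantum scattering coefficient of a quenched soliton has an
exactly computable mean and asymptotically Gaussian fluctuations. Its zeros give
the large-$N$ statistics of all macroscopic fragments at any quench ratio. For the
fourfold quench, the two main fragments miss, on average, less than one atom.

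\clearpage
\onecolumngrid
\renewcommand{\theequation}{S-\arabic{equation}}
\setcounter{equation}{0}
\begin{center}
{\large\bf Supplemental material for: Exact large-$N$ statistics of the fragments
of a quenched matter-wave soliton}
\end{center}

Lengths are measured in units of $\hbar^2/(m|g_0|)$, and we write
\[
c=\eta^2,\qquad w=N\zeta+c/2,\qquad \re\zeta>0 .
\]
A bosonic wave function is specified in the sector $x_1<\dots<x_N$. In the
center-of-mass frame it is a function of the gaps $y_j=x_{j+1}-x_j$, and we put
$y_N=\infty$. The letter $C$ denotes constants independent of $N$.

\section{The scattering operator and its eigenvalues}

In the ordered sector the BA functions are \cite{ll}
\begin{equation}
\Psi=\sum_{\text{orderings of }\beta}\ \prod_{j<j'}
\Big(1+\frac c{\beta_j-\beta_{j'}}\Big)\exp\Big(\sum_j\beta_jx_j\Big).
\label{bethe}
\end{equation}
A string of $N_\alpha$ atoms contributes the exponents
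$ik_\alpha+c(N_\alpha+1-2j)/2$, $j=1,\dots,N_\alpha$, where
$k_\alpha=cv_\alpha/(2v_0)$. We use the Plancherel theorem for the attractive gas
\cite{ho} (see also Ref.~\cite{ps}) in the following form. Take all partitions of
$N$, and almost all real $k_\alpha$ with $\sum N_\alpha k_\alpha=0$. The functions
(\ref{bethe}) are then bounded, and the expansion in them is a unitary map from
the bosonic Hilbert space onto the $L^2$ space of a positive measure on the string
configurations.

The scattering operator \cite{sklyanin,thacker,gutkin} acts on symmetric functions
as
\begin{equation}
(\hat A\psi)(x)=\sum_{n=0}^N(-c)^n\sum_{i_1<\dots<i_n}\
\int\limits_{x_{i_1}<x'_1<x_{i_2}<\dots<x_{i_n}<x'_n}\!\!\!d^nx'\,
e^{-w\sum_l(x'_l-x_{i_l})}\,\psi(x)\big|_{x_{i_l}\to x'_l}.
\label{A}
\end{equation}
Shifting a coordinate preserves $L^p$ norms. By Minkowski's inequality, $\hat A$
is therefore bounded by $(1+c/\re w)^N$ on each $L^p$, and it is analytic in $w$.
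Interchanging $x_{i_l}$ and $x'_l$ in a matrix element gives
\begin{equation}
\hat A(\zeta)^\dagger=\mathcal R\hat A(\zeta^*)\mathcal R,
\label{adj}
\end{equation}
where $\mathcal R$ is the reflection $x\to-x$, which maps $y_j$ to $y_{N-j}$.

Let $\Phi=\exp(\sum\beta_jx_j)$ in the ordered sector, and define
\[
q_j=w-\beta_j,\qquad e_j=e^{-q_jy_j},\qquad I_j=\int_0^{y_j}e^{-q_jy}dy .
\]
We assume $\re q_N>0$, so that $e_N=0$. For all $j$ we have $e_j=1-q_jI_j$.
Suppose that atom $i$ is moved into the gap $l\ge i$ in Eq.~(\ref{A}). After
reordering, the coordinates of ranks $i,\dots,l-1$ have each advanced by one gap,
and the coordinate of rank $l$ has advanced by part of a gap. The move multiplies
$\Phi$ by $-c\,e_i\cdots e_{l-1}I_l$, and the next moved atom has rank above $l$.
Thus $\hat A\Phi/\Phi$ is a sum over families of disjoint intervals $[i,l]$. Let
$u_j$ be the same sum restricted to intervals inside $[1,j]$, and let
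$S_j=\sum_{i\le j}u_{i-1}e_i\cdots e_{j-1}$. Then
\begin{equation}
\hat A\Phi=u_N\Phi,\qquad u_j=u_{j-1}-cI_jS_j,\qquad S_{j+1}=u_j+e_jS_j,\qquad
u_0=S_1=1 .
\label{rec}
\end{equation}

The eigenvalues of $\hat A$ are known, but we verify them to fix the conventions.
Take $\re w>cN/2$, apply Eq.~(\ref{rec}) to each term of Eq.~(\ref{bethe}), and
expand $u_N$ in monomials of the $e_j$. The constant term is $\prod_j(1-c/q_j)$,
the same for all orderings. In any other monomial let $l$ be the largest index
that occurs. By Eq.~(\ref{rec}), its coefficient depends on $\beta_l$ and
$\beta_{l+1}$ only through the factor
\[
\frac c{q_l}-\frac c{q_{l+1}}\Big(1+\frac c{q_l}\Big)
=\frac{c\,(\beta_l-\beta_{l+1}-c)}{q_lq_{l+1}} .
\]
Multiplied by $1+c/(\beta_l-\beta_{l+1})$, this is antisymmetric under
$\beta_l\leftrightarrow\beta_{l+1}$. The rest of the BA amplitude is symmetric,
and so is $e_l\exp(\beta_lx_l+\beta_{l+1}x_{l+1})$. These terms cancel in pairs.
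The remaining product telescopes along each string:
\[
\hat A\Psi=\Psi\prod_j\frac{w-\beta_j-c}{w-\beta_j}
=\Psi\prod_\alpha\frac{w-ik_\alpha-c(N_\alpha+1)/2}{w-ik_\alpha+c(N_\alpha-1)/2}
=a_N(\zeta)\Psi .
\]
For smooth, compactly supported $\psi$, Fubini's theorem now gives
$\langle\Psi|\hat A^\dagger\psi\rangle=a_N^*\langle\Psi|\psi\rangle$. Hence
$\hat A(\zeta)$ is multiplication by $a_N(\zeta)$ in the BA representation. Both
operators are bounded and analytic for $\re\zeta>0$, so the identity holds in this
whole half-plane.

\section{Calculation of the mean value}

We apply Eq.~(\ref{rec}) to states of the form
\begin{equation}
\Phi=\exp\Big(-\frac12\sum_{j=1}^{N-1}\rho_jy_j\Big),\qquad \rho_0=\rho_N=0,\qquad
q_j=w-\frac{\rho_j-\rho_{j-1}}2 .
\label{Phi}
\end{equation}
Under the normalized density $|\Phi|^2$, the gaps are independent exponential
variables with rates $r_j=\re\rho_j>0$. We write $\E$ for this average. Then
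$\E I_j=1/(r_j+q_j)$ and $\E e_j=r_j/(r_j+q_j)$, and $S_j$ is independent of
$y_j$.

The initial state $\varphi$ has $\rho_j=j(N-j)$. For it,
$\langle a_N\rangle=\E u_N$, and Eq.~(\ref{z}) gives
$\rho_{j+1}+q_{j+1}=(z+j)(z+N-1-j)$. Averaging Eq.~(\ref{rec}) and eliminating
$\E S_j$, we find for $\bar u_j=\E u_j$ and $0\le j<N$
\begin{equation}
\mathcal L\bar u_j\equiv(z+j)(z+N-1-j)(\bar u_{j+1}-\bar u_j)
-j(N-j)(\bar u_j-\bar u_{j-1})=-\eta^2\bar u_j .
\end{equation}
This equation and $\bar u_0=1$ determine $\bar u_j$. On the falling factorials
$j^{\underline k}=j(j-1)\cdots(j-k+1)$ one has
\[
\mathcal Lj^{\underline k}=k(z+k-1)(z+N-k)\,j^{\underline{k-1}}-k^2j^{\underline k}.
\]
Consequently $\bar u_j={}_3F_2(-j,\eta,-\eta;z,1-N-z;1)$. At $j=N$ the series is
balanced, and the Pfaff-Saalsch\"utz identity \cite{aar},
\[
{}_3F_2(-N,a,b;z,1+a+b-z-N;1)=\frac{(z-a)_N(z-b)_N}{(z)_N(z-a-b)_N},
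\]
gives $\bar u_N=(z-\eta)_N(z+\eta)_N/(z)_N^2$. This proves Result 1.

For large $N$ we have $z=\gamma+(\eta^2/2-1/4-\zeta^2)/N+O(N^{-2})$ and
$\Gamma(z+N-\eta)\Gamma(z+N+\eta)/\Gamma(z+N)^2=1+\eta^2/N+O(N^{-2})$. Therefore,
locally uniformly in $\zeta$,
\begin{equation}
N(\langle a_N\rangle-a)\to b(\zeta)=\eta^2a(\zeta)
+\Big(\frac{\eta^2}2-\frac14-\zeta^2\Big)a'(\zeta).
\label{b}
\end{equation}

\section{Linearization of the recursion}

Consider the states (\ref{Phi}) with
\begin{equation}
\rho_j=j(N-j)\big[1+N^{-1/2}\chi(j/N)\big],
\label{tilt}
\end{equation}
where the complex function $\chi$ lies in a bounded subset of $C^1[0,1]$. Then
$q_j=N(\zeta-1/2+j/N)+O(\sqrt N)$. Let $\xi_j=r_jy_j$, which are independent unit
exponentials, and let $\|\cdot\|=(\E|\cdot|^2)^{1/2}$. In this section we prove
that
\begin{equation}
\Big\|\sqrt N(u_N-\E u_N)-\frac1{\sqrt N}\sum_{j=1}^{N-1}f_\zeta(j/N)(\xi_j-1)\Big\|
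\to0,
\label{lin}
\end{equation}
uniformly in $\chi$ and in $\zeta$ on compact subsets of the half-plane. Choose
$0<\epsilon<1/2$ with $2\epsilon\le\re\zeta$ on the compact set, and take $N$
large.

\textit{Bounds.} Put $s_j=(j+1)/N$, $s'_j=(N-j+1)/N$, and
$\sigma_j=(r_j+2\re w)^{-1/2}$. Up to constant factors, $\sigma_j$ equals
$N^{-1}(s_js'_j)^{-1/2}$, so $\sum\sigma_j\le C$. The identity
$r_j+2\re q_j=\sigma_{j-1}^{-2}$ gives
\[
\|e_j\|=\sqrt{r_j}\,\sigma_{j-1},\qquad
\|I_j\|\le\int_0^\infty e^{-(r_j/2+\re q_j)y}dy=2\sigma_{j-1}^2 .
\]
Let $d_j=\sqrt{r_j}\,\sigma_j\le1$. Since $r_j\le2j(N-j)$, we have
$d_j^{-2}\ge1+2\epsilon[1/j+1/(N-j)]$. Hence, for $i\le j<N$,
\begin{equation}
\Delta_{ij}\equiv\prod_{l=i+1}^jd_l\le C\,(s_i/s_j)^\epsilon(s'_j/s'_i)^\epsilon .
\label{damp}
\end{equation}
By independence, $U_j=\|u_j\|$ and $T_j=\sigma_j\|S_{j+1}\|$ satisfy
\[
U_j\le U_{j-1}+2c\sigma_{j-1}T_{j-1},\qquad T_j\le\sigma_jU_j+d_jT_{j-1}.
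\]
Thus $U_j+T_j\le C\prod_l(1+C\sigma_l)\le C$. Iterating the second inequality and
using Eq.~(\ref{damp}), we obtain
\begin{equation}
T_j\le C\sum_{i\le j}\sigma_i\Delta_{ij}\le Cs_j^{1/2}(s'_j)^\epsilon,\qquad
\|u_j-1\|\le Cs_j .
\label{fw}
\end{equation}

\textit{Martingale decomposition.} The conditional mean of $u_N$, given
$y_1,\dots,y_j$, has the form $p_ju_j+Q_jS_{j+1}$. The coefficients are
deterministic and obey
\begin{equation}
p_{j-1}=p_j+Q_j,\qquad Q_{j-1}=-c\,p_{j-1}\E I_j+Q_j\E e_j,\qquad p_N=1,\quad Q_N=0 .
\label{back}
\end{equation}
Using $e_j=1-q_jI_j$, we obtain a sum of orthogonal martingale increments,
\begin{equation}
u_N-\E u_N=\sum_{j=1}^{N-1}m_j,\qquad
m_j=-(c\,p_{j-1}+q_jQ_j)(I_j-\E I_j)S_j .
\label{mart}
\end{equation}
For $\tilde Q_j=|Q_j|/\sigma_j$, Eq.~(\ref{back}) gives
\[
|p_{j-1}|\le|p_j|+\sigma_j\tilde Q_j,\qquad
\tilde Q_{j-1}\le2c\sigma_{j-1}|p_{j-1}|+d_j\tilde Q_j .
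\]
As above, it follows that $|p_j|\le C$ and
$\tilde Q_j\le C\sum_{j\le l<N}\sigma_l\Delta_{jl}\le Cs_j^\epsilon(s'_j)^{1/2}$.
In particular, $N|Q_j|\le Cs_j^{\epsilon-1/2}$ and $|p_j-1|\le Cs'_j$. Combining
these bounds with Eq.~(\ref{fw}) and $|q_j|\le CN$ yields
\begin{equation}
\|m_j\|\le\frac CN\,(s_js'_j)^{\epsilon-1/2}.
\label{major}
\end{equation}

The same decomposition applies to $\sigma_JS_{J+1}$, with the terminal values
$p_J=0$ and $\tilde Q_J=1$. Suppose that $J/N$ stays in a compact subset of
$(0,1)$, which we call the bulk. The additional term $\Delta_{jJ}$ in $\tilde Q_j$
is then at most $Cs_j^\epsilon$, and Eq.~(\ref{major}) holds again. Summing the
squares shows that the variance of $S_{J+1}/N$ is $O(1/N)$ in the bulk.

\textit{Limit of the coefficients.} In the bulk, with $s=j/N$,
\[
N^2\E I_j\to\frac1{s(1-s)},\qquad N(1-\E e_j)\to\frac{\gamma-1+s}{s(1-s)} .
\]
The quantities $\E u_j$, $\E S_j/N$, $p_j$, and $NQ_j$ are bounded there and have
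increments $O(1/N)$. By the Arzel\`a-Ascoli theorem, along subsequences they
converge locally uniformly to functions $u$, $D$, $p$, and $-p'$.
Equations (\ref{rec}) and (\ref{back}) become $D=-s(1-s)u'/\eta^2$ and
\[
s(1-s)u''+(\gamma-s)u'+\eta^2u=0,\qquad s(1-s)p''-(\gamma-1+s)p'+\eta^2p=0 .
\]
By Eq.~(\ref{fw}), $u(0)=1$ and $u'$ is bounded near $0$. The Wronskian of the
first equation is proportional to $s^{-\gamma}$ near $0$, so only one solution has
these properties, namely $u(s)=F(\eta,-\eta;\gamma;s)$. The second equation is the
mirror image of the first, with $p(1)=1$ and $p'$ bounded near $1$. Thus
$p(s)=u(1-s)$. The limits are unique, and the convergence holds along the full
sequence, with the stated uniformity.

Now consider the three factors of $m_j$ in the bulk. First,
$c\,p_{j-1}+q_jQ_j\to\eta^2p-(\gamma-1+s)p'=-s(1-s)p''$. Second,
$\|I_j-y_j\|=O(N^{-3})$. Third, $\|S_j/N-D(s)\|\to0$ by the variance bound.
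Therefore $\|Nm_j-f_\zeta(s)(\xi_j-1)\|\to0$, where
\[
f_\zeta(s)=-\eta^{-2}s(1-s)\,u'(s)\,u''(1-s).
\]
Differentiation of the hypergeometric series shows that this is Eq.~(\ref{f}).
Passing to the limit in Eq.~(\ref{major}) gives
$|f_\zeta(s)|\le C[s(1-s)]^{\epsilon-1/2}$.

The difference in Eq.~(\ref{lin}) is again a sum of orthogonal increments. Those
with $\delta\le j/N\le1-\delta$ contribute $o(1)$ to its squared norm, and the
others contribute at most $C\delta^{2\epsilon}+o(1)$. Letting $\delta\to0$ proves
Eq.~(\ref{lin}). The bound on $f_\zeta$ also shows that $\zeta\mapsto f_\zeta$ is
analytic with values in $L^2(0,1)$.

\section{Gaussian limit of the scattering coefficient}

Let $Z_N=\sqrt N(a_N-a)$. With a real Brownian motion $W$ and
$f^\pm_\zeta(s)=[f_\zeta(s)\pm f_\zeta(1-s)]/2$, define the Gaussian analytic
function
\begin{equation}
Z(\zeta)=\int_0^1(f_\zeta^++if_\zeta^-)\,dW,\qquad
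\langle Z(\zeta)Z(\zeta')^*\rangle=\int_0^1f_\zeta f_{\zeta'}^*\,ds,\qquad
\langle Z(\zeta)Z(\zeta')\rangle=\int_0^1f_\zeta(s)f_{\zeta'}(1-s)\,ds .
\label{Z}
\end{equation}
We show that $Z_N\to Z$ in distribution, in the topology of locally uniform
convergence. The classical central limit theorem for $u_N$ does not suffice,
because $a_N$ is distributed according to the spectral measure of $\hat A$, which
is not the law of $u_N$. We therefore construct the unitary group generated by a
linear combination of the operators $\hat A$ and $\hat A^\dagger$.

Choose finitely many points $\zeta_l$ with $\re\zeta_l>3$ and complex numbers
$\tau_l$. Define
\[
\hat O=\sqrt N\sum_l\tau_l\big[\hat A(\zeta_l)-\langle a_N(\zeta_l)\rangle\big]
+\text{H.c.},\qquad
\theta(s)=\sum_l\big[\tau_lf_{\zeta_l}(s)+\tau_l^*f_{\zeta_l}(1-s)^*\big].
\]
The operator $\hat O$ is bounded and self-adjoint. For $\re\zeta>3$ the series in
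Eq.~(\ref{f}) and their first derivatives converge uniformly on $[0,1]$, so
$\theta\in C^1[0,1]$. With $\theta_j=\theta(j/N)$ and $\varphi$ normalized, put
\[
Y=\frac1{\sqrt N}\sum_{j=1}^{N-1}\theta_j\,[\,j(N-j)y_j-1\,],\qquad
\Phi_t=e^{itY}\varphi .
\]
All estimates below are uniform for $t$ in a bounded real interval. Up to a
constant factor, $\Phi_t$ is the state (\ref{tilt}) with $\chi=-2it\theta$, and
$\mathcal R\Phi_t$ belongs to the same class. The norm of $\Phi_t$ is bounded in
$N$.

By Eqs.~(\ref{adj}) and (\ref{lin}), $\hat O\Phi_t/\Phi_t$ equals
$N^{-1/2}\sum\theta_j(\xi_j-1)$ plus a constant, up to an error that vanishes in
mean square. Here $\xi_j=j(N-j)y_j(1+2tN^{-1/2}\im\theta_j)$. This linear term
differs from $Y$ by $(2t/N)\sum\theta_j(\im\theta_j)\,j(N-j)y_j$, whose variance
is $O(1/N)$. Hence there are numbers $\kappa_N(t)$ such that, in the Hilbert-space
norm,
\begin{equation}
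\hat O\Phi_t=[Y+\kappa_N(t)]\Phi_t+o(1).
\label{OPhi}
\end{equation}
We may take $\kappa_N(0)=0$, because $\hat O$ and $Y$ have zero mean in $\varphi$.

Self-adjointness fixes $\kappa_N(t)$. With $\E$ referring to $|\varphi|^2$, the
identity $\langle\varphi|\hat O\Phi_t\rangle=\langle\hat O\varphi|\Phi_t\rangle$
gives
\[
\kappa_N(t)\,\E e^{itY}=\E[(Y^*-Y)e^{itY}]+o(1).
\]
For independent exponential variables,
\begin{align*}
\E e^{itY}&=\prod_j\frac{e^{-it\theta_j/\sqrt N}}{1-it\theta_j/\sqrt N}
\to\exp\Big(-\frac{t^2}2\int_0^1\theta^2ds\Big),\\
\frac{\E[(Y^*-Y)e^{itY}]}{\E e^{itY}}
&=\frac{it}N\sum_j\frac{(\theta_j^*-\theta_j)\theta_j}{1-it\theta_j/\sqrt N}
\to it\kappa,\qquad \kappa=\int_0^1(|\theta|^2-\theta^2)\,ds .
\end{align*}
Thus $\kappa_N(t)\to it\kappa$. By Eq.~(\ref{OPhi}), the vector
$\tilde\Phi_t=e^{-\kappa t^2/2}\Phi_t$ obeys
$\partial_t\tilde\Phi_t=i\hat O\tilde\Phi_t+o(1)$ with $\tilde\Phi_0=\varphi$.
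Since $e^{it\hat O}$ is unitary, Duhamel's formula gives
$e^{it\hat O}\varphi=\tilde\Phi_t+o(1)$. Consequently
\begin{equation}
\langle\varphi|e^{it\hat O}|\varphi\rangle\to
\exp\Big(-\frac{t^2}2\int_0^1|\theta|^2ds\Big).
\end{equation}
By Eq.~(\ref{Z}), the right-hand side is the characteristic function of
$2\re\sum\tau_lZ(\zeta_l)$. In view of Eq.~(\ref{b}), the finite-dimensional
distributions of $Z_N$ converge to those of $Z$ for $\re\zeta>3$.

To reach the whole half-plane, note that
$\langle|a_N-\langle a_N\rangle|^2\rangle=\|u_N-\E u_N\|^2$ in the state
$\varphi$. Equations (\ref{b}) and (\ref{lin}) then give, locally uniformly for
$\re\zeta>0$,
\begin{equation}
\langle|Z_N(\zeta)|^2\rangle\to\int_0^1|f_\zeta|^2ds=\langle|Z(\zeta)|^2\rangle .
\label{second}
\end{equation}
For a compact set $\mathcal K$ in the half-plane, let
$M_N=\sup_{\mathcal K}|Z_N|$. The mean-value inequality gives
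$M_N^2\le C\int_{\mathcal K'}|Z_N|^2d^2\zeta$ for a compact neighborhood
$\mathcal K'$ of $\mathcal K$. Hence $\langle M_N^2\rangle\le C$, and $Z_N$ is
tight by Montel's theorem. The law of an analytic function is determined by its
values on $\re\zeta>3$, so every limit point equals $Z$ in law. This proves
$Z_N\to Z$.

We need one further consequence. The nonnegative variables
$\int_{\mathcal K'}|Z_N|^2d^2\zeta$ converge in distribution, and by
Eq.~(\ref{second}) their means converge to the mean of the limit. They are
therefore uniformly integrable, and so is $M_N^2$. In particular, for each
$\delta>0$,
\begin{equation}
N\operatorname{Prob}\Big(\sup_{\mathcal K}|a_N-a|\ge\delta\Big)
\le\delta^{-2}\big\langle M_N^2\,\mathbf 1_{M_N\ge\delta\sqrt N}\big\rangle\to0 .
\label{bad}
\end{equation}

\section{Masses and velocities of the strings}

Fix $0<\varepsilon<1/2$, with $\varepsilon<\omega_K/2$ if $K\ge1$. We first
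exclude heavy strings with very large velocities, which convergence on compact
sets would not detect by itself. Atom-number conservation gives
$\sum_\alpha2\re\zeta_\alpha=\eta^2$. For real $L>\eta^2$, the inequality
$\operatorname{artanh}y\le y/(1-y^2)$ yields
\[
-L\ln|a_N(L)|=L\sum_\alpha\operatorname{artanh}
\frac{2L\re\zeta_\alpha}{L^2+|\zeta_\alpha|^2}
\le\frac1{1-\eta^4/L^2}\sum_\alpha\frac{2L^2\re\zeta_\alpha}{L^2+(\im\zeta_\alpha)^2}.
\]
If some zero has $\re\zeta_\alpha\ge\varepsilon$ and $|\im\zeta_\alpha|\ge L$, the
last sum is at most $\eta^2-\varepsilon$. On the other hand,
$-L\ln a(L)\to\eta^2$ as $L\to\infty$. For a sufficiently large fixed $L$, such a
zero is therefore impossible when $a_N(L)$ is close enough to $a(L)$.

Let $\mathcal K$ be the rectangle $\varepsilon\le\re\zeta\le L$, $|\im\zeta|\le L$,
and let $\mathcal G$ be the event $\sup_{\mathcal K}|a_N-a|<\delta$. Choose
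$\delta$ small enough that the following hold on $\mathcal G$: the preceding
exclusion applies; $|a_N/a-1|\le1/2$ on the circles
$|\zeta-\omega_\alpha|=\varepsilon$; and $a_N\ne0$ on the part of $\mathcal K$
outside these circles. By Rouch\'e's theorem, each circle then contains exactly
one zero of $a_N$. All other zeros have real parts below $\varepsilon$, so the
zero near $\omega_\alpha$ belongs to the $\alpha$th heaviest string. By
Eq.~(\ref{bad}), the complement of $\mathcal G$ has probability $o(1/N)$. Since
$\varepsilon$ is arbitrary, $N_{K+1}/N\to0$ in probability.

On $\mathcal G$, the argument principle and an integration by parts around the
$\alpha$th circle give
\begin{equation}
\zeta_\alpha-\omega_\alpha=-\oint\frac{d\zeta}{2\pi i}\ln\frac{a_N}a
=-\oint\frac{d\zeta}{2\pi i}\Big[\frac{Z_N}{\sqrt N\,a}-\frac{Z_N^2}{2Na^2}\Big]
+O\Big(\frac{M_N^3}{N^{3/2}}\Big).
\label{zero}
\end{equation}
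Thus, jointly in $\alpha$,
\[
X_\alpha+iV_\alpha=\frac{2\sqrt N}{\eta^2}(\zeta_\alpha-\omega_\alpha)
\to-\frac{2Z(\omega_\alpha)}{\eta^2a'(\omega_\alpha)}
=\int_0^1(h_\alpha^++ih_\alpha^-)\,dW,\qquad
h_\alpha=-\frac{2f_{\omega_\alpha}}{\eta^2a'(\omega_\alpha)} .
\]
The function $h_\alpha$ is real. Even and odd functions are orthogonal, which
gives Eq.~(\ref{cov}) and the independence of masses and velocities.

It remains to evaluate $h_\alpha$. At $\zeta=\omega_\alpha$ we have
$\gamma=\mu=\eta-n$ and $a'=(-1)^nn!\,\Gamma(\mu)^2/\Gamma(2\eta-n)$. Euler's
transformation \cite{aar} turns both series in Eq.~(\ref{f}) into polynomials:
\begin{align*}
F(1+\eta,1-\eta;\mu+1;s)&=(1-s)^{\mu-1}\frac{n!}{(\mu+1)_n}
P_n^{(\mu,\mu-1)}(1-2s),\\
F(2+\eta,2-\eta;\mu+2;1-s)&=s^{\mu-2}\frac{(-1)^nn!}{(\mu+2)_n}
P_n^{(\mu-2,\mu+1)}(1-2s).
\end{align*}
Together with
$\mu^2(\mu+1)\Gamma(\mu)^2(\mu+1)_n(\mu+2)_n=\Gamma(\eta+1)\Gamma(\eta+2)$, these
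relations give Eq.~(\ref{h}). This proves Result 2.

For Result 3, multiply Eq.~(\ref{zero}) by $N$ and average over $\mathcal G$. The
remainder is bounded by $CM_N^2\,(M_N/\sqrt N)$. Here $M_N^2$ is uniformly
integrable, while $M_N/\sqrt N$ is at most $\delta$ on $\mathcal G$ and tends to
zero in probability. The mean of the remainder therefore vanishes in the limit.
Uniform integrability also gives
$\langle Z_N^2\mathbf 1_{\mathcal G}\rangle\to\langle Z^2\rangle=G$. Since
$|a_N-a|\le2$, Eqs.~(\ref{b}) and (\ref{bad}) give
$\langle\sqrt NZ_N\mathbf 1_{\mathcal G}\rangle\to b$. Hence
\[
N\langle(\zeta_\alpha-\omega_\alpha)\mathbf 1_{\mathcal G}\rangle\to
-\operatorname*{Res}_{\omega_\alpha}\Big(\frac ba-\frac G{2a^2}\Big)
=\omega_\alpha^2+\frac14-\frac{\eta^2}2
+\frac12\operatorname*{Res}_{\omega_\alpha}\frac G{a^2}.
\]
The complement of $\mathcal G$ contributes $o(1)$ to
$\langle N_\alpha-2N\omega_\alpha/\eta^2\rangle$, because $N_\alpha\le N$.
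Multiplying by $2/\eta^2$ proves Eq.~(\ref{shift}).

\section{Evaluation of the variances and mass corrections}

Put $x=1-2s$, so that $s(1-s)=(1-x^2)/4$. We use
\[
\int_0^1[s(1-s)]^{p-1}x^{2k}\,ds
=B(p,p)\,\frac{(2k-1)!!}{(2p+1)(2p+3)\cdots(2p+2k-1)} .
\]
Equation (\ref{h}) gives
\[
h_1=-\frac{(\eta-1)[s(1-s)]^{\eta-1}(1+x)}{\eta^2B(\eta,\eta)},\qquad
h_2=-\frac{\Lambda}{4\eta^2}[s(1-s)]^{\eta-2}(1+x)(1+\nu x)(\nu x-3),
\]
where $\nu=2\eta-1$. The first expression yields Eq.~(\ref{first}). The odd part
of the difference is
\[
h_1^--h_2^-=-\frac\Lambda{2\eta}[s(1-s)]^{\eta-2}\,x\,(3-\nu x^2).
\]
With $p=2\eta-3$, the integral of its square is
\[
\frac{\Lambda^2}{4\eta^2}\,
\frac{3(5\nu^2-6\nu-3)\,B(p,p)}{(2\nu-3)(2\nu-1)(2\nu+1)},
\]
which is Eq.~(\ref{sigma}).

For $\eta=2$ we have $h_1=-3s(1-s)^2$ and $h_2=3s(1-s)(2-3s)$. They satisfy
$h_1^++h_2^+=0$ and $3h_1^-+h_2^-=0$, as required by the conservation of atom
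number and momentum. In this case
\[
a=\frac{(\zeta-\frac12)(\zeta-\frac32)}{(\zeta+\frac12)(\zeta+\frac32)},\qquad
f_\zeta=\frac{12s(1-s)(\zeta+\frac32x)}{(\zeta+\frac12)^2(\zeta+\frac32)^2},\qquad
\frac G{a^2}=\frac{24}5\,
\frac{\zeta^2-\frac9{28}}{(\zeta^2-\frac14)^2(\zeta^2-\frac94)^2}.
\]
The residues of $G/a^2$ are $-19/35$ at $\omega_1=3/2$ and $9/7$ at
$\omega_2=1/2$. The constant terms in Eq.~(\ref{shift}) are therefore
$(1-19/35)/4=4/35$ and $(-3+9/7)/4=-3/7$, which proves Eq.~(\ref{shift2}).

\end{document}
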